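\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dA}{\,\mathrm{d}A}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the characterization of $(\Omega)$]{A short proof of the characterization of $(\Omega)$ for weighted spaces of holomorphic functions}
\author{Claude}
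\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Debrouwere and Van Boxstael determined when the Fr\'echet space of rapidly decreasing holomorphic functions on a generalized strip, defined by a weight function system, has the property $(\Omega)$. We give a short, self-contained proof of their theorem. The required approximations are obtained explicitly by truncating a geometric series in the Cauchy--Pompeiu formula. One of the hypotheses on the weights turns out to be superfluous, and the same argument settles a case that they left open.
\end{abstract}

\maketitle

\section{Introduction}

The invariant $(\Omega)$ is one of the two hypotheses of the Vogt--Wagner splitting theorem for Fr\'echet spaces \cite{MV}. When the kernel of a surjective differential operator has this property, the corresponding equation can often be solved with vector-valued or parameter dependent data. For this reason one wants to be able to check $(\Omega)$ for concrete spaces of holomorphic functions.

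This article is about the spaces $\U_W(T^{F,G})$ introduced in \cite{DVV}. Their elements are holomorphic on a strip
\[
T^{F,G}=\{x+iy\in\C \mid -G(x)<y<F(x)\}
\]
with uniformly continuous boundary curves, and decay at a rate prescribed by a sequence of weights $W=(w_N)_{N\in\N}$. Under two regularity conditions on $W$, called $(\alpha)$ and $(N)$, Debrouwere and Van Boxstael \cite[Theorem 3.2]{DV} proved that a non-trivial space of this kind satisfies $(\Omega)$ precisely when $W$ satisfies a convexity condition $(\omega)$. Our aim is to give a simpler proof of this theorem, which also shows that $(N)$ can be omitted (Theorem \ref{main}).

Two methods have been used for such results. For horizontal strips and $W=(Nw)_{N\in\N}$, Debrouwere \cite[Proposition 3.1]{D} followed Langenbruch \cite{L} and constructed approximations from holomorphic cut-off functions and H\"ormander's $L^2$-estimates; see \cite{K} for related work on strips with holes. The proof in \cite{DV} takes place in the dual space. Functionals are represented as boundary values of their weighted Cauchy transforms, and these are estimated by a three-circles inequality on a family of triangles. That proof also needs a rapidly decreasing entire function, which is supplied by the results of \cite{DVV}.

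Our proof rests instead on the identity
\begin{equation}\label{geometric}
\frac{1}{z-\xi}=\sum_{k=0}^{n-1}\frac{(\xi-p)^k}{(z-p)^{k+1}}+\frac{1}{z-\xi}\left(\frac{\xi-p}{z-p}\right)^{n}.
\end{equation}
In $(\Omega)$ one is free to choose the intermediate seminorm. We may therefore represent a function by a Cauchy integral whose poles $\xi$ already lie very close to boundary points $p$ of the strip. The sum in \eqref{geometric} is then holomorphic on the whole strip and grows at most exponentially in $n$, while the remainder is $O(3^{-n})$ on the given substrip. Keeping the sum, and integrating only over a sublevel set of the weights, gives the approximation that $(\Omega)$ asks for. No description of the dual, three-circles theorem, $L^2$-estimate, or non-triviality theorem is needed.

Moving poles by a geometric series is Runge's idea \cite{R}. The earlier argument closest to ours is the proof of the weighted Runge theorem of Debrouwere, Van Boxstael, and Vindas \cite[Theorem 4.1]{DVV}. It combines pole pushing with a Cauchy kernel damped by a rapidly decreasing holomorphic function, and we borrow both devices. That theorem is a density statement and does not bound the approximants. Our observation is that a single step of pole pushing suffices, and that this step comes with the right bounds. Truncation at a level of the weight is also used in \cite{D}. For the easy implication, the necessity of $(\omega)$, we keep the argument of \cite{DV}.

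Section \ref{sect-prelim} contains the definitions and two elementary lemmas. The theorem is stated in Section \ref{sect-main} and proved in Section \ref{sect-proof}. In Section \ref{sect-extra}, which is not needed for the theorem, we apply the same argument to answer a question from \cite[Example 3.8]{DV}.

\section{Preliminaries}\label{sect-prelim}

Here we recall the spaces and the invariant under consideration. The two lemmas correspond to \cite[Lemmas 2.2 and 2.8]{DVV}; we include their proofs.

\subsection{Notation}
We put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$, and write $\mathrm{d}A$ for area measure. If $w$ is a function on $[0,\infty)$ and $z\in\C$, we abbreviate $w(z)=w(|\Re z|)$. The letter $C$ stands for positive constants that may change from line to line.

If $u\in C^1(\C)$ and $|u(\xi)|+|\dbar u(\xi)|=O(e^{-|\xi|})$, then
\begin{equation}\label{CP}
u(z)=\frac1\pi\int_{\C}\frac{\dbar u(\xi)}{z-\xi}\dA(\xi),\qquad z\in\C.
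\end{equation}
This is the Cauchy--Pompeiu formula \cite[Theorem 1.2.1]{H} on the disc $|\xi|<R$, in the limit $R\to\infty$.

\subsection{Weighted spaces of holomorphic functions}
Let $\mathcal{F}(\R)$ be the set of bounded, uniformly continuous functions $\R\to(0,\infty)$ with positive infimum. Throughout, we fix $F,G\in\mathcal{F}(\R)$ and put $T=T^{F,G}$ and $h=\max\{\sup F,\sup G\}$. We exhaust $T$ by the closed sets
\[
T_N=\{x+iy\mid -a_NG(x)\le y\le a_NF(x)\},\qquad a_N=\frac{N}{N+1},\quad N\in\N.
\]

\begin{lemma}\label{separation}
For every $N\in\N$, the number $\rho_N=\dist(T_N,\C\setminus T_{N+1})$ is positive.
\end{lemma}

\begin{proof}
Put $\varepsilon=\frac12(a_{N+1}-a_N)\min\{\inf F,\inf G\}$. Choose $\delta\in(0,\varepsilon)$ such that $F$ and $G$ vary by at most $\varepsilon$ on intervals of length $\delta$. If $x'+iy'$ is within distance $\delta$ of $x+iy\in T_N$, then
$y'\le a_NF(x)+\varepsilon\le a_NF(x')+2\varepsilon\le a_{N+1}F(x')$.
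Likewise, $y'\ge -a_{N+1}G(x')$. Hence $\rho_N\ge\delta$.
\end{proof}

\begin{definition}
A \emph{weight function} is an unbounded non-decreasing map from $[0,\infty)$ to $[0,\infty)$. A \emph{weight function system} is a sequence $W=(w_N)_{N\in\N}$ of weight functions with $w_1\le w_2\le\cdots$. The Fr\'echet space $\U_W(T)$ consists of the holomorphic functions $\varphi$ on $T$ for which the seminorms
\[
\sup_{z\in\overline{T^{aF,aG}}}e^{w_N(z)}|\varphi^{(k)}(z)|,\qquad N\in\N,\ k\in\N_0,\ a\in(0,1),
\]
are finite, and it carries the topology that they generate.
\end{definition}

The only regularity condition on $W$ in our theorem is
\begin{equation}\tag{$\alpha$}
\forall N\ \exists L\ge N,\ C>0\ \forall t\ge0:\quad w_N(2t)\le w_L(t)+C.
\end{equation}
By iteration, the factor $2$ in $(\alpha)$ may be replaced by any fixed positive number. Since $t+1\le 2\max\{t,1\}$, condition $(\alpha)$ also implies
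\begin{equation}\label{shift}
\forall N\ \exists L>N,\ C>0\ \forall t\ge0:\quad w_N(t+1)\le w_L(t)+C.
\end{equation}

\begin{lemma}\label{norms}
Let $W$ satisfy \eqref{shift}. A holomorphic function $\varphi$ on $T$ lies in $\U_W(T)$ if and only if
\[
\|\varphi\|_N=\sup_{z\in T_N}e^{w_N(z)}|\varphi(z)|<\infty,\qquad \forall N\in\N.
\]
The non-decreasing sequence of norms $(\|\cdot\|_N)_{N\in\N}$ generates the topology of $\U_W(T)$.
\end{lemma}

\begin{proof}
Each $\|\cdot\|_N$ is one of the defining seminorms. Conversely, take $L$ and $C$ from \eqref{shift} and put $r=\min\{1,\rho_N/2\}$. If $z\in T_N$ and $|\zeta-z|\le r$, then $\zeta\in T_L$ and $w_N(z)\le w_L(\zeta)+C$. Cauchy's estimates give $\sup_{T_N}e^{w_N}|\varphi^{(k)}|\le k!\,r^{-k}e^C\|\varphi\|_L$. As $a_N\to1$, this controls all the defining seminorms.
\end{proof}

\subsection{The invariant $(\Omega)$}
Let $E$ be a Fr\'echet space whose topology is given by seminorms $\|\cdot\|_1\le\|\cdot\|_2\le\cdots$. For $f\in E'$ put $\|f\|_N^*=\sup\{|f(x)|\mid \|x\|_N\le1\}\in[0,\infty]$.

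\begin{definition}[{\cite[Chapter 29]{MV}}]
The space $E$ satisfies $(\Omega)$ if for every $N$ there is $M\ge N$ such that for every $K\ge M$ there are $\theta\in(0,1)$ and $C>0$ with
\begin{equation}\label{Omega}
\|f\|_M^*\le C(\|f\|_N^*)^{1-\theta}(\|f\|_K^*)^{\theta},\qquad\forall f\in E'.
\end{equation}
\end{definition}
This property does not depend on the choice of the seminorms.

\section{Main result}\label{sect-main}

The characterization involves the following condition from \cite{DV}.

\begin{definition}
A weight function system $W$ satisfies $(\omega)$ if for every $N$ there is $M\ge N$ such that for every $K\ge M$ there are $\theta\in(0,1)$ and $C>0$ with
\[
(1-\theta)w_N(t)+\theta w_K(t)\le w_M(t)+C,\qquad\forall t\ge0.
\]
\end{definition}
If an index $M$ has this property, then so does every larger one.

\begin{theorem}\label{main}
Let $F,G\in\mathcal{F}(\R)$, and let $W$ be a weight function system with $(\alpha)$ such that $\U_W(T^{F,G})\neq\{0\}$. The space $\U_W(T^{F,G})$ satisfies $(\Omega)$ if and only if $W$ satisfies $(\omega)$.
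\end{theorem}

\begin{remark}
Theorem \ref{main} is \cite[Theorem 3.2]{DV} without the hypothesis $(N)$, which requires that for every $N$ there be $M$ with $\int_0^\infty e^{w_N(t)-w_M(t)}\,\mathrm{d}t<\infty$. The application to the vector-valued Cauchy--Riemann operator in \cite[Theorem 3.9]{DV} uses only the statement of the theorem, and we do not revisit it.
\end{remark}

For systems generated by one weight function, the proof also works beyond $(\alpha)$. The following growth condition is taken from \cite{D}, where horizontal strips are treated.

\begin{proposition}\label{extra}
Let $F,G\in\mathcal{F}(\R)$ and let $w$ be a weight function such that
\begin{equation}\label{subexp}
\forall\mu>0\ \exists C>0\ \forall t,s\ge0:\quad 1+w(t+s)\le Ce^{\mu s}(1+w(t)).
\end{equation}
For $W=(Nw)_{N\in\N}$, the space $\U_W(T^{F,G})$ satisfies $(\Omega)$.
\end{proposition}

\begin{example}
Suppose that $w(t)=\exp(t^a(\log(e+t))^b)$ for large $t$, where either $0<a<1$ and $b\in\R$, or $a=0$ and $b>1$. Since $(\log w)'(t)\to0$ as $t\to\infty$, condition \eqref{subexp} holds. Proposition \ref{extra} therefore gives a positive answer to the question in \cite[Example 3.8]{DV}.
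\end{example}

\section{Proof of Theorem \ref{main}}\label{sect-proof}

Let $W$ be as in Theorem \ref{main}. We use the norms of Lemma \ref{norms}. Both implications need a kernel that is concentrated near the diagonal, and we obtain one by rescaling any non-zero element of the space.

\begin{lemma}\label{kernel}
There is a holomorphic function $P$ on $T\times T$ with $P(z,z)=1$ for all $z\in T$ and the following property. For every $N$ there are $N'\ge N$ and $C>0$ such that
\begin{equation}\label{P}
e^{w_N(z)}|P(z,\xi)|\le Ce^{w_{N'}(\xi)}e^{-|z-\xi|^2},\qquad\forall z,\xi\in T.
\end{equation}
\end{lemma}

\begin{proof}
A non-zero element of $\U_W(T)$ cannot vanish on all of $\R$, so there are $\varphi_0\in\U_W(T)$ and $x_0\in\R$ with $\varphi_0(x_0)=1$. Choose $\lambda>0$ so large that $T_1$ contains the strip $|\Im\zeta|\le 2h/\lambda$. For $z,\xi\in T$ put
\[
\zeta=x_0+\frac{z-\xi}{\lambda}\in T_1,\qquad P(z,\xi)=\varphi_0(\zeta)\,e^{-(z-\xi)^2}.
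\]
From $z=\xi+\lambda\zeta-\lambda x_0$ we get $|\Re z|\le(2\lambda+1)\max\{|\Re\xi|,|\Re\zeta|,|x_0|\}$. Hence $(\alpha)$ provides $N'\ge N$ with $w_N(z)\le w_{N'}(\xi)+w_{N'}(\zeta)+C$. Now \eqref{P} follows from $e^{w_{N'}(\zeta)}|\varphi_0(\zeta)|\le\|\varphi_0\|_{N'}$ and $|e^{-(z-\xi)^2}|\le e^{8h^2}e^{-|z-\xi|^2}$.
\end{proof}

From now on, a prime on an index has the meaning given to it in Lemma \ref{kernel}.

\subsection{Sufficiency of $(\omega)$}
We first prove an approximation result.

\begin{proposition}\label{approx}
Let $W$ satisfy $(\omega)$. For every $N$ there is $M\ge N$ such that for every $K\ge M$ there are $s,C>0$ with the following property. For each $\varphi\in\U_W(T)$ with $\|\varphi\|_M\le1$ and each $n\in\N_0$ there is $\psi_n\in\U_W(T)$ such that
\[
\|\varphi-\psi_n\|_N\le Ce^{-n}\qquad\text{and}\qquad\|\psi_n\|_K\le Ce^{sn}.
\]
\end{proposition}

\begin{proof}
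Given $N$, choose $M>N'$ according to $(\omega)$ applied to $N'$, and so large that $h/M\le\rho_N/3$. Let $\|\varphi\|_M\le1$. The constants below do not depend on $\varphi$, $n$, $z$, or $\xi$.

\smallskip
\emph{Definition of $\psi_n$.}
Convolve the indicator function of the $(\rho_{M-1}/2)$-neighbourhood of $T_{M-1}$ with a mollifier of radius $\rho_{M-1}/4$. This gives a bounded smooth function $\chi$ with bounded gradient, which equals $1$ near $T_{M-1}$ and has support in $T_M$. Put $S=T_M\setminus T_{M-1}$ and $g=\pi^{-1}\varphi\,\dbar\chi$. Then $g$ vanishes off $S$ and $|g|\le Ce^{-w_M}$.

For $z\in T_N$, apply \eqref{CP} to $u=\chi\varphi P(z,\cdot)$, extended by zero outside $T$. This is allowed because $u$ and $\dbar u$ are $O(e^{-|z-\xi|^2})$, by \eqref{P} and $M>N'$. We obtain
\begin{equation}\label{rep}
\varphi(z)=\int_S\frac{g(\xi)P(z,\xi)}{z-\xi}\dA(\xi),\qquad z\in T_N.
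\end{equation}
For $\xi=x+iy\in S$, let $p=p(\xi)$ be the boundary point $x+iF(x)$ if $y>0$ and $x-iG(x)$ if $y<0$. Since $1-a_{M-1}=1/M$ and $p\notin T$, we have
\begin{equation}\label{dist}
|\xi-p|\le \frac hM\le\frac{\rho_N}{3},\qquad\text{and}\qquad |z-p|\ge\rho_J\quad\text{for all } J\in\N,\ z\in T_J.
\end{equation}
Set
\[
R_n(z,\xi)=\sum_{k=0}^{n-1}\frac{(\xi-p)^k}{(z-p)^{k+1}},\qquad
S_n=\{\xi\in S\mid w_M(\xi)-w_{N'}(\xi)\le n\},
\]
and define
\[
\psi_n(z)=\int_{S_n}g(\xi)P(z,\xi)R_n(z,\xi)\dA(\xi),\qquad z\in T.
\]

\smallskip
\emph{Estimate of $\psi_n$.}
Let $K\ge M$. By $(\omega)$ there is $\theta\in(0,1)$ such that
\[
\theta(w_{K'}-w_M)\le(1-\theta)(w_M-w_{N'})+C.
\]
Thus $w_{K'}-w_M\le (n+C)/\theta$ on $S_n$. By \eqref{dist}, $|R_n(z,\xi)|\le\rho_K^{-1}(1+\rho_N/\rho_K)^n$ for $z\in T_K$. With $s=1/\theta+\log(1+\rho_N/\rho_K)$, it follows from \eqref{P} that
\[
e^{w_K(z)}|g(\xi)P(z,\xi)R_n(z,\xi)|\le Ce^{sn}e^{-|z-\xi|^2},\qquad z\in T_K,\ \xi\in S_n.
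\]
The integrand defining $\psi_n$ does not depend on $K$ and is holomorphic in $z\in T$. As $K\ge M$ is arbitrary, it has an integrable majorant locally uniformly in $z$. Hence $\psi_n$ is holomorphic on $T$, and integration gives $\|\psi_n\|_K\le Ce^{sn}$. Since such a bound holds for every $K\ge M$, we have $\psi_n\in\U_W(T)$.

\smallskip
\emph{Estimate of $\varphi-\psi_n$.}
Let $z\in T_N$ and $\xi\in S$. By \eqref{dist} and \eqref{geometric},
\[
|z-\xi|\ge\frac{2\rho_N}{3}\qquad\text{and}\qquad\left|\frac1{z-\xi}-R_n(z,\xi)\right|\le C3^{-n}.
\]
Moreover, $e^{w_N(z)}|g(\xi)P(z,\xi)|\le Ce^{w_{N'}(\xi)-w_M(\xi)}e^{-|z-\xi|^2}$ by \eqref{P}. The factor $e^{w_{N'}-w_M}$ is at most $1$ on $S_n$ and at most $e^{-n}$ on $S\setminus S_n$. Splitting the integral \eqref{rep} accordingly, we find
\[
e^{w_N(z)}|\varphi(z)-\psi_n(z)|\le C3^{-n}\int_{S_n}e^{-|z-\xi|^2}\dA(\xi)+Ce^{-n}\int_{S\setminus S_n}e^{-|z-\xi|^2}\dA(\xi)\le Ce^{-n}.\qedhere
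\]
\end{proof}

The passage to the dual norms is standard (cf.\ \cite[Lemma 29.13]{MV}).

\begin{proof}[Proof of Theorem \ref{main} (sufficiency)]
Let $N,M,K,s$ be as in Proposition \ref{approx} and put $\theta=1/(1+s)$. To prove \eqref{Omega}, we may assume that $f\ne0$ and $\|f\|_N^*<\infty$. Then $q=\|f\|_N^*/\|f\|_K^*\in[1,\infty)$. Writing $\varphi=(\varphi-\psi_n)+\psi_n$, we get
\[
\|f\|_M^*\le C\left(e^{-n}\|f\|_N^*+e^{sn}\|f\|_K^*\right),\qquad\forall n\in\N_0.
\]
Choose $n$ with $q^\theta\le e^n\le e\,q^\theta$. The right-hand side is then at most $C(1+e^s)(\|f\|_N^*)^{1-\theta}(\|f\|_K^*)^\theta$.
\end{proof}

\subsection{Necessity of $(\omega)$}
As in \cite{DV}, we test $(\Omega)$ on the point evaluations $\delta_t$.

\begin{proof}[Proof of Theorem \ref{main} (necessity)]
Given $N$, take $M$ from $(\Omega)$. Let $K\ge M'$, and choose $\theta$ for which \eqref{Omega} holds. Let $t\ge0$. By \eqref{P}, we have $P(\cdot,t)\in\U_W(T)$ and $\|P(\cdot,t)\|_M\le Ce^{w_{M'}(t)}$. Also, $\|\delta_t\|_J^*\le e^{-w_J(t)}$ for every $J$, because $t\in T_J$. Therefore
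\[
1=\delta_t(P(\cdot,t))\le Ce^{w_{M'}(t)}\|\delta_t\|_M^*\le Ce^{w_{M'}(t)-(1-\theta)w_N(t)-\theta w_K(t)},
\]
with $C$ independent of $t$. Taking logarithms gives $(\omega)$, with $M'$ as the intermediate index.
\end{proof}

\section{Proof of Proposition \ref{extra}}\label{sect-extra}

In Section \ref{sect-proof}, the hypotheses of Theorem \ref{main} were used only through Lemmas \ref{norms} and \ref{kernel}. The system $W=(Nw)_{N\in\N}$ satisfies \eqref{shift} by \eqref{subexp}, and it satisfies $(\omega)$ with $M=N+1$ and $\theta=1/(K-N+1)$. So we only have to construct a kernel as in Lemma \ref{kernel}. For this we use a holomorphic variant of the Poisson integral in \cite[Lemma 3.5]{D}.

\begin{proof}[Proof of Proposition \ref{extra}]
Put $v=1+w$ and
\[
H(z)=c\int_\R\frac{v(|t|)}{\cosh((z-t)/h)}\,\mathrm{d}t,\qquad z\in T,
\]
where $c>0$. For $|y|\le1$ we have $\cos1\cosh x\le\Re\cosh(x+iy)\le|\cosh(x+iy)|\le\cosh x$. Hence the real part and the modulus of $1/\cosh(x+iy)$ are both comparable to $e^{-|x|}$. By \eqref{subexp} with $\mu=1/(2h)$, the function $H$ is holomorphic and $|H(z)|\le Cv(z)$. Restricting the integral to $|t|\ge|\Re z|$ shows that $\Re H(z)\ge v(z)$ if $c$ is large enough. Fix such a $c$ and define
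\[
P(z,\xi)=\exp\bigl(-(H(z)+H(\xi))(z-\xi)^2\bigr).
\]
Write $r=|z-\xi|$ and $V=v(z)+v(\xi)\ge2$. Since $|(z-\xi)^2-r^2|\le4hr$, we have $\log|P(z,\xi)|\le V(Cr-r^2)$, and thus
\[
Nw(z)+\log|P(z,\xi)|+r^2\le V\left(N+Cr-r^2/2\right).
\]
The right-hand side is negative when $r$ exceeds a number $r_N$. For $r\le r_N$, condition \eqref{subexp} gives $V\le Cv(\xi)$, so the right-hand side is at most $N'(1+w(\xi))$ for some integer $N'\ge N$. This proves \eqref{P}.
\end{proof}

\end{document}
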